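\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Di}{\lozenge}
\newcommand{\vf}{\varphi}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\Metr}{\mathrm{Metr}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\LCS}{\mathrm{S4UC}_{<1}}
\newcommand{\ds}{{\downarrow}}
\newcommand{\sums}{{\oplus}\vec{s}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}

\title{On Completeness Proofs for Modal Logics of\\ Connected Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harding and Shapirovsky axiomatized the modal logic of connected metric spaces
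with closure, the universal modality, and one distance modality. They also
axiomatized the logic of $a$-connected metric spaces with the universal
modality and a family of distance modalities. We give short, self-contained
proofs of both theorems, including the finite model property. In each proof the
required space is defined explicitly as a subset of a finite-dimensional normed
space. In particular, the first logic is complete for compact connected subsets
of Euclidean spaces with their usual distance.
\end{abstract}

\section{Introduction}

Consider a metric space $(X,d)$ and a set $P\subseteq X$. Each $r>0$ determines
the open neighbourhood
\[
\Di_rP=\{x\in X\mid d(x,y)<r\text{ for some }y\in P\}.
\]
The operations $\Di_r$, the topological closure $\Di$, and the universal
modality $\exists$ form a modal language for metric spaces. Such languages were
investigated in \cite{KSSWZ,WZ,Kutz}, and the logic of all metric spaces was
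axiomatized in \cite{WZ}.

This language can express that $X$ is connected. It can also express that $X$
is \emph{$a$-connected}: one can get from any point to any other in finitely
many steps of length less than $a$. Shehtman \cite{Shehtman} found the logic of
connected spaces for the modalities $\Di$ and $\exists$. The corresponding
question with distance modalities was raised in \cite{WZ,KWZ}, and Harding and
Shapirovsky \cite{HS} obtained two results on it (the axioms are listed in
Section~\ref{sec:logics}).
\begin{itemize}
\item For the modalities $\exists$ and $\Di_r$ ($r\in A$), where $a\in A$, the
logic $\Metr(A)+\Con_a$ is sound and complete for $a$-connected metric spaces,
and for the finite ones.
\item For the modalities $\exists$, $\Di$, and $\Di_1$, the logic $\LCS$ is
sound and complete for connected metric spaces, and for the compact ones.
\end{itemize}

The proofs in \cite{HS}, the only earlier ones we know, start by applying three
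closure operations to a minimal filtration. A series of inductions shows that
the outcome is still a filtration. The first result then follows by means of a
weighted path metric. For the second, the finite frame is unravelled into one
of Shehtman's quasiparks. The McKinsey--Tarski theorem \cite{MT} provides maps
from disks and segments onto its parts, these are glued together, and the
metric is modified by adding shortcuts.

We keep the general plan of passing through a finite frame, but need none of
these constructions. Our filtrations are defined directly, so no relation has
to be closed afterwards. For $a$-connectedness, the filtration is already a
metric space. For connectedness, we place the simplicial complex of chains of
the finite frame on a Euclidean sphere of radius $1/\sqrt2$, where
\[
d(x,y)<1\iff\langle x,y\rangle>0.
\]
The distance relation is then controlled by the choice of an inner product.
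Apart from elementary topology and linear algebra, we use only the textbook
facts on canonical models stated in Section~\ref{sub:filtration}.

Several of the ideas have known sources. That a definable filtration inherits
connectedness goes back to \cite{Shehtman}, and the monotonicity condition
\eqref{eq:mono} below is taken from \cite{HS}. The filtration in
Section~\ref{sub:one} adapts Lemmon's transitive filtration (see
\cite[Section~2.3]{BRV}), and the one in Section~\ref{sec:graph} imitates
Fr\'echet's embedding of a metric space by distance functions. The map from the
complex of chains onto a finite poset is classical \cite{McCord}, and was used
for a completeness proof in \cite[Section~5]{BMMP}. Encoding non-adjacency in a
graph by orthogonality is the idea of Lov\'asz's orthogonal representations
\cite{Lovasz}; for encoding adjacency by Euclidean distance less than~$1$, see
\cite{Maehara}.

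Section~\ref{sec:logics} fixes the notation, and Section~\ref{sec:finite} deals
with filtrations. The two completeness theorems are proved in
Sections~\ref{sec:graph} and~\ref{sec:conn}, which are independent of each
other.

\section{Logics and their semantics}\label{sec:logics}

\subsection{Language and axioms}

The logics and their names are those of \cite{HS}. Fix a set $A$ of positive
reals. For a finite tuple $\vec s=(s_1,\dots,s_n)$ over $A$, put
$\Di_{\vec s}=\Di_{s_1}\cdots\Di_{s_n}$ and $\sums=s_1+\dots+s_n$. The empty
tuple is allowed; for it, $\Di_{\vec s}\,\psi$ is $\psi$ and $\sums=0$. The
duals of $\exists$ and $\Di_r$ are $\forall$ and $\Box_r$.

\begin{definition}
The normal logic $\Metr(A)$ has the modalities $\exists$ and $\Di_r$
($r\in A$). Its axioms are the $\mathrm{S5}$ axioms for $\exists$ and, for all
$r\in A$,
\[
\Di_rp\to\exists p,\qquad p\to\Box_r\Di_rp,\qquad
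\Di_{\vec s}\,p\to\Di_rp\quad\text{whenever }\sums\le r.
\]
The normal logic $\Metr(A,\Di)$ has one more modality $\Di$, and the further
axioms
\[
p\to\Di p,\qquad \Di\Di p\to\Di p,\qquad \Di p\to\exists p,\qquad
\Di_r\Di p\to\Di_rp\quad(r\in A).
\]
\end{definition}

\subsection{Semantics}

In a metric space, variables denote arbitrary subsets, and $\Di_r$ and $\Di$
denote the operations described in the Introduction. In spaces, as well as in
all Kripke frames below, $\exists\psi$ means that $\psi$ holds at some point.
We omit the universal relation from the notation for frames.

The above axioms are valid in every metric space. In particular,
$\Di_{\vec s}\,p\to\Di_rp$ follows from the triangle inequality, and
$\Di_r\Di p\to\Di_rp$ holds because an open ball that meets the closure of a
set meets the set itself.

\subsection{Connectedness axioms}

Consider the formulas
\begin{align*}
\Con_a:&\quad \exists p\wedge\exists\neg p\to\exists(p\wedge\Di_a\neg p),\\
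\Con_\Di:&\quad \exists p\wedge\exists\neg p\to\exists(\Di p\wedge\Di\neg p).
\end{align*}
Let $P$ be a non-empty proper subset of a metric space. If the space is
$a$-connected, some step of length less than $a$ leaves $P$; so $\Con_a$ is
valid. If the space is connected, $P$ has a boundary point; so $\Con_\Di$ is
valid. This proves soundness for both theorems.

When there is only one distance modality, rescaling the metric reduces it to
$\Di_1$. Put
\[
\LCS=\Metr(\{1\},\Di)+\Con_\Di .
\]

\section{Finite models for logics of connectedness}\label{sec:finite}

\subsection{Filtration by types}\label{sub:filtration}

Let $L$ be $\Metr(A)+\Con_a$ or $\LCS$, let $\vf$ be $L$-consistent, and let
$\Gamma$ be the set of subformulas of $\vf$. In the canonical model of $L$,
take a point containing $\vf$, and let $M$ be the submodel it generates. Write
$R_r$ for the relation of $\Di_r$ in $M$, and $R$ for that of $\Di$, if
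present. The standard facts we need \cite[Section~2.1 and Chapter~4]{BRV} are
these:
\begin{itemize}
\item every formula of $L$ is true at all points of $M$, and $\vf$ is true at
some point;
\item by canonicity of the respective Sahlqvist axioms, the relation of
$\exists$ is $M\times M$, each $R_r$ is symmetric, and $z\,R_r\,x\,R\,y$
implies $z\,R_r\,y$.
\end{itemize}

A surjection $t\colon M\to W$ is a \emph{type map} if the value $t(x)$ is
determined by the truth values at $x$ of a fixed finite set of formulas, and in
turn determines the truth values at $x$ of the formulas in $\Gamma$. In this
case $W$ is finite, and each set $t^{-1}[U]$, $U\subseteq W$, is defined in $M$
by a formula.

\begin{definition}
Given a type map $t\colon M\to W$, a frame on $W$ is a \emph{filtration} if for
each modality $\nabla\neq\exists$, its relations $R_\nabla$ on $M$ and
$Q_\nabla$ on $W$ satisfy:
\begin{enumerate}[(F1)]
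\item if $x\,R_\nabla\,y$, then $t(x)\,Q_\nabla\,t(y)$;
\item if $t(x)\,Q_\nabla\,t(y)$, $\psi\in\Gamma$, and $y\models\psi$, then
$x\models\nabla\psi$.
\end{enumerate}
\end{definition}

We call a relation on $W$ \emph{connected} if the underlying undirected graph
is connected.

\begin{lemma}\label{lem:filtration}
The formula $\vf$ is satisfiable in every filtration. Moreover, $Q_\nabla$ is
connected, where $\nabla\in\{\Di_a,\Di\}$ is the modality in the connectedness
axiom of $L$.
\end{lemma}

\begin{proof}
Give each variable $p\in\Gamma$ the value $\{t(x)\mid x\models p\}$. By
induction on $\psi\in\Gamma$, we have $x\models\psi$ iff $t(x)\models\psi$.
Indeed, the step for $\exists$ holds since $t$ is onto. For any other modality,
the forward implication follows from (F1), and the converse from (F2) and
surjectivity. So $\vf$ is satisfiable.

Suppose that no $Q_\nabla$-edge, in either direction, joins a non-empty proper
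subset $U$ of $W$ to its complement. Let $\gamma$ define $t^{-1}[U]$. By (F1),
$\nabla\gamma\to\gamma$ and $\nabla\neg\gamma\to\neg\gamma$ hold throughout
$M$. Hence $\gamma\wedge\nabla\neg\gamma$ and
$\nabla\gamma\wedge\nabla\neg\gamma$ hold nowhere. Since
$\exists\gamma\wedge\exists\neg\gamma$ is true, an instance of the
connectedness axiom fails in $M$, which is impossible.
\end{proof}

\subsection{The filtration for closure and one distance}\label{sub:one}

\begin{definition}
A finite frame $(W,\preceq,S)$, where $\preceq$ interprets $\Di$ and $S$
interprets $\Di_1$, is \emph{admissible} if $\preceq$ is a connected preorder,
$S$ is reflexive and symmetric, and
\begin{equation}\label{eq:mono}
a\,S\,b,\quad a\preceq a',\quad b\preceq b'\qquad\text{imply}\qquad a'\,S\,b'.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:fmp}
Every $\LCS$-consistent formula $\vf$ is satisfiable in an admissible frame.
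\end{lemma}

\begin{proof}
For $x\in M$, let $t(x)$ be the triple
\[
\bigl(\{\psi\in\Gamma\mid x\models\psi\},\
\{\psi\in\Gamma\mid x\models\Di\psi\},\
\{\psi\in\Gamma\mid x\models\Di_1\psi\}\bigr).
\]
This is a type map onto its image $W$. Write $a\in W$ as $(T_a,C_a,N_a)$. The
logic contains $\psi\to\Di\psi$, $\Di\psi\to\Di_1\Di\psi$, and
$\Di_1\Di\psi\to\Di_1\psi$, so $T_a\subseteq C_a\subseteq N_a$. Define
\begin{align*}
a\preceq b&\iff C_b\subseteq C_a\text{ and }N_a\subseteq N_b,\\
a\,S\,b&\iff C_b\subseteq N_a\text{ and }C_a\subseteq N_b.
\end{align*}
Then $\preceq$ is a preorder, and $S$ is reflexive and symmetric. Going up in
$\preceq$ shrinks $C$ and enlarges $N$, which gives \eqref{eq:mono}. By
Lemma~\ref{lem:filtration}, it remains to see that $(W,\preceq,S)$ is a
filtration.

Condition (F2) holds, since $a\preceq b$ implies $T_b\subseteq C_a$, and
$a\,S\,b$ implies $T_b\subseteq N_a$. For (F1), let $a=t(x)$ and $b=t(y)$. If
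$x\,R_1\,y$, then also $y\,R_1\,x$, and the axiom $\Di_1\Di p\to\Di_1p$ gives
both inclusions in $a\,S\,b$. If $x\,R\,y$, the axiom $\Di\Di p\to\Di p$ gives
$C_b\subseteq C_a$. Also, $z\,R_1\,x$ then implies $z\,R_1\,y$ for every $z$.
As $R_1$ is symmetric, this yields $N_a\subseteq N_b$. Thus $a\preceq b$.
\end{proof}

\section{Completeness for graph-connected spaces}\label{sec:graph}

\begin{theorem}[{\cite[Section~4]{HS}}]\label{thm:graph}
For any set $A$ of positive reals and any $a\in A$, both the class of
$a$-connected metric spaces and the class of finite $a$-connected metric spaces
have the logic $\Metr(A)+\Con_a$ in the language with $\exists$ and $\Di_r$
$(r\in A)$.
\end{theorem}

\begin{proof}
We have to satisfy a consistent formula $\vf$ in a finite $a$-connected space.
Keeping only $a$ and the parameters of $\vf$ preserves consistency, so we may
assume that $A$ is finite. Take $M$ and $\Gamma$ as in
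Section~\ref{sub:filtration}, and fix $m>\max A$. For $x\in M$ and
$\psi\in\Gamma$, define the ``distance from $x$ to $\psi$'' by
\[
t_\psi(x)=\min\bigl(\{m\}\cup\{\sums\mid x\models\Di_{\vec s}\,\psi\}\bigr).
\]
Only the finitely many tuples with $\sums<m$ matter here. For $r\in A$ we have:
\begin{enumerate}[(i)]
\item $t_\psi(x)=0$ iff $x\models\psi$;
\item if $t_\psi(x)\le r$, then $x\models\Di_r\psi$;
\item if $x\,R_r\,y$, then $t_\psi(x)\le r+t_\psi(y)$.
\end{enumerate}
Claim (i) holds because only the empty tuple has sum $0$, and (ii) follows from
the axioms $\Di_{\vec s}\,p\to\Di_rp$. Claim (iii) is trivial when
$t_\psi(y)=m$. Otherwise it holds because $y\models\Di_{\vec s}\,\psi$ implies
$x\models\Di_r\Di_{\vec s}\,\psi$.

By (i), $t=(t_\psi)_{\psi\in\Gamma}$ is a type map onto a finite set
$W\subseteq\mR^\Gamma$. Interpret $\Di_r$ on $W$ by
\[
u\,Q_r\,v\iff\|u-v\|_\infty\le r.
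\]
Then (F1) follows from (iii) and the symmetry of $R_r$, and (F2) follows from
(i) and (ii). By Lemma~\ref{lem:filtration}, $\vf$ is satisfiable in this
frame, and $Q_a$ is connected.

To make the inequalities strict, choose $\lambda\in(0,1)$ larger than each of
the finitely many ratios $r/\|u-v\|_\infty$ with $r\in A$, $u,v\in W$, and
$\|u-v\|_\infty>r$. For the metric $d(u,v)=\lambda\|u-v\|_\infty$ we have
$d(u,v)<r$ iff $u\,Q_r\,v$. So $(W,d)$ is a finite $a$-connected metric space
in which $\vf$ is satisfiable.
\end{proof}

\begin{remark}
A finite $a$-connected space is a finite frame for $\Metr(A)+\Con_a$, and an
admissible frame validates $\LCS$. Hence both logics have the finite model
property, by Theorem~\ref{thm:graph} and Lemma~\ref{lem:fmp}. In a finite
language they are finitely axiomatized, and therefore decidable.
\end{remark}

\section{Completeness for connected spaces}\label{sec:conn}

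In this section we fix an admissible frame $(W,\preceq,S)$. We use $S$ to make
$\mR^W$ a Euclidean space, and $\preceq$ to select a compact connected subset
$X$ of it. Then we map $X$ onto the frame.

\subsection{An inner product}

For $x,y\in\mR^W$, put $\supp x=\{a\in W\mid x_a\neq0\}$ and
\[
\langle x,y\rangle=\sum_{(a,b)\in S}(x_a+x_b)(y_a+y_b).
\]
This is a version of the signless Laplacian form of the graph $S$. It is
symmetric and bilinear, and the terms with $a=b$ show that
$\langle x,x\rangle\ge4\sum_ax_a^2$. So it is an inner product, and $\mR^W$ with
the induced distance $d$ is isometric to the standard Euclidean space
$\mR^{|W|}$. We write $x\ge0$ if all coordinates of $x$ are non-negative.

\begin{lemma}\label{lem:product}
For $x,y\ge0$, we have $\langle x,y\rangle>0$ iff some element of $\supp x$ is
$S$-related to some element of $\supp y$.
\end{lemma}

\begin{proof}
All terms of the sum are non-negative, and the term of $(a,b)\in S$ is positive
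exactly when $\{a,b\}$ meets both supports. This proves the `if' part. For the
converse, note that any two elements of such a set $\{a,b\}$, equal or not, are
$S$-related, since $S$ is reflexive and symmetric.
\end{proof}

\subsection{Constructing the space}

A \emph{chain} is a non-empty set $\sigma\subseteq W$ whose elements are
pairwise $\preceq$-comparable. Let
\[
X=\bigl\{x\in\mR^W\bigm| x\ge0,\ \langle x,x\rangle=\tfrac12,\
\supp x\text{ is a chain}\bigr\},
\]
with the distance $d$. For a chain $\sigma$, put
\[
K_\sigma=\{x\in X\mid\supp x\subseteq\sigma\},\qquad
X_\sigma=\{x\in X\mid\supp x=\sigma\}.
\]
Non-empty subsets of chains are chains. So the radial projection
$x\mapsto x/\sum_ax_a$ is a homeomorphism from $K_\sigma$ onto the simplex
spanned by the coordinate vectors $e_a$, $a\in\sigma$, and it takes $X_\sigma$
onto the relative interior of this simplex. Thus $K_\sigma$ is compact and
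connected, and $X_\sigma$ is dense in $K_\sigma$.

\begin{proposition}\label{prop:connected}
The space $X$ is compact and connected.
\end{proposition}

\begin{proof}
It is the union of the finitely many $K_\sigma$, hence compact. Let $v_a$ be
the only point of $K_{\{a\}}$. If $a\preceq b$, then $v_a,v_b\in K_{\{a,b\}}$.
Since $\preceq$ is connected, all the $v_a$ lie in one component of $X$. Each
$K_\sigma$ contains some $v_a$, and so lies in this component as well.
\end{proof}

\subsection{Mapping the space onto the frame}

Write $\ds b=\{a\in W\mid a\preceq b\}$. A \emph{top} of a chain $\sigma$ is an
element $b\in\sigma$ with $\sigma\subseteq\ds b$. Every chain has a top, and it
may have several, since $\preceq$ is only a preorder.

The sets $X_\sigma$ partition $X$, and we define $f\colon X\to W$ on each of
them separately. If $\sigma=\{b\}$, send the only point of $X_\sigma$ to $b$.
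Otherwise, $X_\sigma$ is homeomorphic to a non-empty open subset of $\mR^k$,
where $k=|\sigma|-1\ge1$, and the cosets of $\mathbb{Q}^k$ partition it into
infinitely many dense sets. Send each of these sets to a top of $\sigma$, using
every top at least once. Then $f$ is onto, and
\begin{gather}
f(x)\text{ is a top of }\supp x\text{ for every }x\in X;\label{eq:top}\\
f^{-1}(b)\cap K_\sigma\text{ is dense in }K_\sigma
\text{ whenever $b$ is a top of }\sigma.\label{eq:dense}
\end{gather}

\begin{proposition}\label{prop:map}
Let $\cl$ denote the closure in $X$. For all $b\in W$ and $x,y\in X$:
\begin{enumerate}[(i)]
\item $\cl f^{-1}(b)=f^{-1}[\ds b]$;
\item $d(x,y)<1$ iff $f(x)\,S\,f(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:top}, $f(x)\preceq b$ iff $\supp x\subseteq\ds b$. So
$f^{-1}[\ds b]$ is defined by the vanishing of some coordinates. It is
therefore closed, and it contains $f^{-1}(b)$. Conversely, if
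$\supp x\subseteq\ds b$, then $\sigma=\{b\}\cup\supp x$ is a chain with top
$b$, and $x\in K_\sigma\subseteq\cl f^{-1}(b)$ by \eqref{eq:dense}.

(ii) We have $d(x,y)^2=1-2\langle x,y\rangle$. By Lemma~\ref{lem:product},
$d(x,y)<1$ iff some element of $\supp x$ is $S$-related to some element of
$\supp y$. By \eqref{eq:mono} and \eqref{eq:top}, this is equivalent to
$f(x)\,S\,f(y)$.
\end{proof}

We arrive at the main theorem. For the first two classes, it is the result of
\cite[Section~5]{HS}.

\begin{theorem}\label{thm:main}
In the language with $\exists$, $\Di$, and $\Di_1$, each of the following
classes has the logic $\LCS$: connected metric spaces; compact connected metric
spaces; compact connected subsets of the spaces $\mR^n$, $n\ge1$, with the
Euclidean distance.
\end{theorem}

\begin{proof}
Soundness for the largest class was checked in Section~\ref{sec:logics}. Let
$\vf$ be consistent. By Lemma~\ref{lem:fmp}, it is true at some point of an
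admissible frame $(W,\preceq,S)$ under some valuation $V$. Construct $X$ and
$f$ for this frame. By Proposition~\ref{prop:connected}, $X$ is isometric to a
member of the smallest class.

The map $U\mapsto f^{-1}[U]$, from subsets of $W$ to subsets of $X$, commutes
with the Boolean operations. It commutes with $\exists$, since $f$ is onto. It
commutes with $\Di$ by Proposition~\ref{prop:map}(i), since $U$ is finite and
closure preserves finite unions. It commutes with $\Di_1$ by
Proposition~\ref{prop:map}(ii) and surjectivity. Hence, under the valuation
$p\mapsto f^{-1}[V(p)]$, the value of every formula in $X$ is the preimage of
its value in $W$. In particular, the value of $\vf$ is non-empty.
\end{proof}

\section{Concluding remarks}

The dimension $n$ in Theorem~\ref{thm:main} cannot be bounded. This follows
from a packing argument of \cite{AGHSW}. The formula
$\bigwedge_{i\le k}\Di_1(p_i\wedge\bigwedge_{j\ne i}\neg\Di_1p_j)$ is
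satisfiable in $\mR^k$, and it requires $k$ points at mutual distances at least
$1$ inside a unit ball. For fixed $n$ and large $k$, no subset of $\mR^n$ has
such points.

We have not treated closure together with several distance modalities. The
finite model property is proved in \cite{HS} for such systems too, but neither
completeness theorem needs this, and the axiomatization of connected spaces in
that language is left open there. We note that Theorem~\ref{thm:main} cannot
extend in its present form, because with two distances compactness affects the
logic. Consider
\[
\forall(\Di q\to\Di_1p)\wedge\Di\Di_1q\;\to\;\Di_2p.
\]
In a compact space, a point satisfying $\Di\Di_1q$ is at distance at most $1$
from some point satisfying $\Di q$, so the formula is valid. In the connected
space $\ell^2$, let $q$ denote the closed set $\{(1+\frac1n)e_n\mid n\ge1\}$,
and let $p$ denote $\{2e_n\mid n\ge1\}$. Then $\Di q\to\Di_1p$ holds
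everywhere, and the points $\frac2ne_n$ satisfy $\Di_1q$ and converge to $0$.
However, $\Di_2p$ is false at $0$.

\end{document}
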